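\documentclass[12pt,a4paper,reqno]{amsart}
\allowdisplaybreaks
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bk}{\mathbf k}
\newcommand{\bp}{\mathbf p}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[On constant representation functions of linear forms]{On constant representation functions of linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{representation function; linear form; additive complements; convolution; tiling.}
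\subjclass[2020]{Primary: 11B34, 11B13, 05B45.}

\begin{abstract}
Let $d\geqslant 2$ and let $k_1,\dots,k_d$ be positive integers. We prove that the number of solutions of
$$
 k_1a_1+\cdots+k_da_d=n\qquad(a_1,\dots,a_d\in A)
$$
is eventually constant for some infinite set $A$ of nonnegative integers if and only if the coefficients are the powers $k^j$ $(j\in J)$ of one integer $k\geqslant 2$, where $J$ is a set of $d$ nonnegative integers which contains $0$ and tiles $\Z$. This solves a problem of S\'ark\"ozy and S\'os and disproves a conjecture of Ru\'e and Spiegel.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geqslant 2$ and let $k_1\leqslant\cdots\leqslant k_d$ be positive integers. For an infinite set $A\subseteq\N:=\{0,1,2,\dots\}$, put
\[
 r(n)=\#\{(a_1,\dots,a_d)\in A^d:\ k_1a_1+\cdots+k_da_d=n\}.
\]
We call the tuple $(k_1,\dots,k_d)$ \emph{admissible} if, for some such $A$, the value of $r(n)$ is the same for all large $n$. A translation of $A$ only shifts $r$, so it does not matter whether $0$ is allowed in $A$.

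In 1997, S\'ark\"ozy and S\'os \cite{SarkozySos1997} asked which tuples are admissible. The pair $(1,1)$ is not, since then $r(n)$ is odd exactly when $n/2\in A$. Dirac \cite{Dirac1951} proved the corresponding result for unordered representations. On the other hand, Moser \cite{Moser1962} showed that $(1,k)$ is admissible for every $k\geqslant 2$, and his construction extends to
\begin{equation}\label{eq:moser}
 (1,k,k^2,\dots,k^{d-1})\qquad(k\geqslant 2).
\end{equation}
Cilleruelo and Ru\'e \cite{CillerueloRue2009} finished the case $d=2$ by proving that no pair with $k_1\geqslant 2$ is admissible. For general $d$, Ru\'e \cite{Rue2013} excluded the tuples in which the multiplicities of the distinct coefficients have a common divisor greater than $1$. Ru\'e and Spiegel \cite{RueSpiegel2020} excluded a family which contains all tuples of pairwise coprime integers greater than $1$, and they conjectured that \eqref{eq:moser} lists all admissible tuples. Small cases such as $(1,1,2)$, $(1,2,6)$ and $(1,2,8)$ were left undecided.

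We say that a finite set $J\subseteq\Z$ \emph{tiles} a set $X\subseteq\Z$ if there is $I\subseteq\Z$ such that $(i,j)\mapsto i+j$ is a bijection from $I\times J$ onto $X$. Our main result answers the question of S\'ark\"ozy and S\'os for every $d$.

\begin{theorem}\label{thm:main}
The tuple $(k_1,\dots,k_d)$ is admissible if and only if there are integers $k\geqslant 2$ and $0=j_1<j_2<\cdots<j_d$ such that
\begin{equation}\label{eq:powers}
 k_i=k^{j_i}\qquad(1\leqslant i\leqslant d)
\end{equation}
and $J=\{j_1,\dots,j_d\}$ tiles $\Z$.
\end{theorem}

The same proof decides when the constant can be $1$.

\begin{theorem}\label{thm:one}
There is an infinite set $A\subseteq\N$ with $r(n)=1$ for all large $n$ if and only if \eqref{eq:powers} holds for some $k\geqslant 2$ and $0=j_1<\cdots<j_d$ such that $J=\{j_1,\dots,j_d\}$ tiles $\N$.
\end{theorem}

Newman \cite{Newman1977} proved that a set of prime cardinality $d$ tiles $\Z$ if and only if all its nonzero differences are exactly divisible by the same power of $d$. Hence none of the three triples above is admissible. The triple $(1,2,32)$ is admissible, so the conjecture of Ru\'e and Spiegel fails already for $d=3$. Indeed, if $A$ consists of the integers whose binary digits vanish outside the positions $2$ and $0,3,6,9,\dots$, then
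\[
 \sum_{n=0}^{\infty}r(n)z^n=\frac{(1+z^8)(1+z^{128})}{1-z},
\]
and $r(n)=4$ for $n\geqslant 136$. By Theorem \ref{thm:one}, the constant $1$ cannot be attained for this triple.

The sufficiency in both theorems is a digit construction in the manner of de Bruijn \cite{deBruijn1956} and Moser. One step in our proof of the necessity loosely adapts an idea of Yang and Zhao \cite{YangZhao2026}. For two sets which represent every large integer exactly once, they convolve with a reflected copy of one set and regroup the factors so that the known convolution reappears. This gives an estimate for the first moment $\sum(x-2a)$ over the elements $a\leqslant x$ of that set. Their argument needs unique representation and a long gap after $x$, and we have neither. We instead apply the reflection $a\mapsto n-a$ to the representations of each $n$, and we estimate all moments $\sum(n-2a)^j$ together.

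For other recent work on additive complements and on the problems in \cite{SarkozySos1997}, see \cite{DoornLiuTang2026,KuangWang2026}.

In Section 2, we write the generating function of $A$ as a polynomial times a product $\prod(1-z^n)^{-\lambda(n)}$. In Section 3, we use the reflection to show that $\lambda$ is bounded and very sparse. This is the main step. Section 4 deduces that $\lambda$ is supported on finitely many geometric progressions, and Section 5 contains the proofs of the two theorems.

\section{Preparations}

In Sections 2--4 we assume that $A$ is infinite and that $r(n)=c$ for all large $n$. Then $c\geqslant 1$ and $\gcd(k_1,\dots,k_d)=1$. After a translation, we may suppose that $\min A=0$. Implied constants may depend on $A$ and on $k_1,\dots,k_d$. Put $f(z)=\sum_{a\in A}z^a$. Then
\begin{equation}\label{eq:functional}
 f(z^{k_1})\cdots f(z^{k_d})=\frac{P(z)}{1-z}\qquad(|z|<1),
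\end{equation}
where $P\in\Z[z]$, $P(0)=1$ and $P(1)=c$. For $0\leqslant z<1$, the left side is at least $f(z^{k_d})^d$. Therefore
\begin{equation}\label{eq:growth}
 |f(z)|\leqslant f(|z|)\ll(1-|z|)^{-1/d}\qquad(|z|<1).
\end{equation}
We write $\ord_\zeta$ for the order of vanishing at $\zeta$.

\begin{lemma}\label{lem:zeros}
There is $G\in\Z[z]$, with $G(0)=1$ and with no root of unity among its zeros, such that
\[
 P(z)=P_0(z)G(z^{k_1})\cdots G(z^{k_d}),
\]
where $P_0\in\Z[z]$ vanishes only at roots of unity.
\end{lemma}

\begin{proof}
By \eqref{eq:functional}, every zero of $f$ in the open unit disc is the $k_1$-th power of a zero of $P$. So there are finitely many such zeros. Their reciprocals are algebraic integers, because $P(0)=1$.

Let $\sigma$ be an automorphism of the field of algebraic numbers, and let $Y$ be the set of nonzero algebraic $\zeta$ with $|\zeta|<1$ and $|\sigma\zeta|<1$. This set is closed under taking powers and roots. The function
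\[
 \delta(\zeta)=\ord_\zeta f-\ord_{\sigma\zeta}f\qquad(\zeta\in Y)
\]
has finite support, and \eqref{eq:functional} gives
\[
 \sum_{i=1}^d\delta(\zeta^{k_i})=\ord_\zeta P-\ord_{\sigma\zeta}P=0\qquad(\zeta\in Y).
\]
Suppose that $\delta\neq0$. Take $\xi$ of maximal modulus in its support, and choose $\zeta$ with $\zeta^{k_d}=\xi$. The terms with $k_i<k_d$ vanish, so the sum is a positive multiple of $\delta(\xi)$. This is a contradiction. Hence $f$ has the same order at any two conjugate points of the disc.

Let $G$ be the product of the factors $(1-z/\xi')^{\ord_\xi f}$, where $\xi'$ runs once through every number which is conjugate to some zero $\xi$ of $f$ in the disc. By the preceding paragraph, $G$ is well defined and has the same zeros as $f$ in the disc, with the same orders. Also $G\in\Z[z]$, and no zero of $G$ is a root of unity.

By \eqref{eq:functional}, the function $P_0=P/\prod_iG(z^{k_i})\in\Q(z)$ has no zero or pole in the disc. Thus the reciprocal of each of its zeros and poles in $\CC$ is an algebraic integer whose conjugates all have modulus at most $1$. By Kronecker's theorem, it is a root of unity. The denominator does not vanish at such points, so $P_0$ is a polynomial. Its coefficients are integers, since $G(0)=1$.
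\end{proof}

Put $F=f/G$. Every power series in $1+z\Z[[z]]$ is a formal product of integer powers of $1-z,1-z^2,\dots$ in exactly one way. Define integers $\lambda(n)$ and $\beta(n)$ by
\begin{equation}\label{eq:products}
 F(z)=\prod_{n=1}^{\infty}(1-z^n)^{-\lambda(n)},\qquad
 \frac{P_0(z)}{1-z}=\prod_{n=1}^{\infty}(1-z^n)^{-\beta(n)}.
\end{equation}
By Lemma \ref{lem:zeros}, the second product is finite. Comparing orders at $1$ and at a primitive $q$-th root of unity $\omega$, where $q\geqslant2$, we get
\begin{equation}\label{eq:beta}
 \sum_{n}\beta(n)=1,\qquad \sum_{q\nmid n}\beta(n)=1+\ord_\omega P.
\end{equation}
Since $\prod_iF(z^{k_i})=P_0(z)/(1-z)$, we also have
\begin{equation}\label{eq:recurrence}
 \sum_{i=1}^d\lambda(n/k_i)=\beta(n)\qquad(n\geqslant1),
\end{equation}
where $\lambda$ is understood to vanish off the positive integers.

Fix distinct primes $p_1,\dots,p_m$, with $m\geqslant1$, which include all prime factors of the $k_i$ and of the integers in the support of $\beta$. Let $\mathcal S$ be the set of positive integers having no other prime factor. Then
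\begin{equation}\label{eq:smooth}
 \lambda(n)=0\qquad(n\notin\mathcal S).
\end{equation}
Indeed, if $n$ were the least counterexample, then \eqref{eq:recurrence} at $k_1n$ would show that a positive multiple of $\lambda(n)$ is $0$.

We shall need the following theorem of P\'olya \cite{Polya1918}.

\begin{lemma}\label{lem:polya}
Let $n_1<n_2<\cdots$ be the positive integers whose prime factors lie in a given nonempty finite set. Then $n_{i+1}-n_i\to+\infty$.
\end{lemma}

\section{A mean square estimate}

The first lemma of this section applies to any two multisets whose representation function is eventually constant. We use the same letter for a function on $\N$ and for its generating series, and we write $\vartheta=z\frac{d}{dz}$.

\begin{lemma}\label{lem:reflection}
Let $f_1,f_2:\N\to\N$ satisfy $(f_1*f_2)(n)=c\geqslant1$ for all $n\geqslant n_0$. Put
\[
 M_j(n)=\sum_{a+b=n}(a-b)^jf_1(a)f_2(b).
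\]
Then, with an implied constant depending only on $f_1$ and $f_2$,
\[
 \sum_{1\leqslant n\leqslant x}\big(M_1(n)-M_1(n-1)\big)^2\ll x^2\qquad(x\geqslant1).
\]
\end{lemma}

\begin{proof}
Let $R(z)=f_1(z)f_2(z)$. With $M_j(-1)=0$, define
\[
 \Delta_j(n)=M_j(n)-M_j(n-1),\qquad D_j(z)=\sum_{n=0}^\infty\Delta_j(n)z^n.
\]
Then $D_0=(1-z)R$ is a polynomial. As formal series in $z$ and $\tau$,
\begin{equation}\label{eq:moments}
 \sum_{j=0}^\infty D_j(z)\frac{\tau^j}{j!}=(1-z)f_1(ze^\tau)f_2(ze^{-\tau}).
\end{equation}
The reflection $a\mapsto n-a$ changes the sign of $a-b$, so it replaces $\tau$ by $-\tau$. We multiply \eqref{eq:moments} by its reflection and regroup the four factors:
\[
 f_1(ze^\tau)f_2(ze^{-\tau})\cdot f_1(ze^{-\tau})f_2(ze^{\tau})=R(ze^\tau)R(ze^{-\tau}).
\]
Comparing the coefficients of $\tau^{2l}$, we obtain
\begin{equation}\label{eq:regroup}
 \sum_{j=0}^{2l}(-1)^j\binom{2l}{j}D_jD_{2l-j}
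 =(1-z)^2\sum_{j=0}^{2l}(-1)^j\binom{2l}{j}(\vartheta^jR)(\vartheta^{2l-j}R).
\end{equation}
Since $\vartheta^jR$ is a polynomial divided by $(1-z)^{j+1}$, the right side is $O(|1-z|^{-2l})$ in the unit disc. We only use $1\leqslant l\leqslant c$.

For $x\geqslant1$, put
\[
 N_j(x)=x^{-j}\Big(\sum_{n=0}^\infty\Delta_j(n)^2e^{-2n/x}\Big)^{1/2},\qquad
 N(x)=1+\sum_{j=1}^cN_j(x).
\]
We have $N_0(x)\ll1$. The trivial bound $\Delta_j(n)\ll(n+1)^j$ gives
\begin{equation}\label{eq:trivial}
 N(x)\ll x^{1/2}.
\end{equation}
In \eqref{eq:regroup}, isolate the term $j=l$, take absolute values and integrate over the circle $|z|=e^{-1/x}$. On this circle $|1-z|\gg1/x$. By Parseval's identity and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:middle}
 N_l(x)^2\ll1+\sum_{j=0}^{l-1}N_j(x)N_{2l-j}(x)\qquad(1\leqslant l\leqslant c).
\end{equation}

Next we bound the higher moments by the first $c$ of them. For $n\geqslant n_0$, the numbers $M_j(n)$ are the power sums of $c$ integers lying in $[-n,n]$. By Newton's identities, for $j>c$ the number $M_j(n)$ is a polynomial in $M_1(n),\dots,M_c(n)$. This polynomial does not depend on $n$, and it is homogeneous of weight $j$ when $M_i$ has weight $i$. As $|M_i(n)|\leqslant cn^i$, it follows that
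\[
 \Delta_j(n)\ll\sum_{i=1}^cn^{j-i}|\Delta_i(n)|\qquad(c<j\leqslant2c,\ n>n_0).
\]
We also have $(n/x)^{j-i}e^{-n/x}\ll e^{-n/(2x)}$. Hence
\begin{equation}\label{eq:higher}
 N_j(x)\ll N(2x)\qquad(0\leqslant j\leqslant2c),
\end{equation}
the cases $j\leqslant c$ being immediate.

By \eqref{eq:middle}, \eqref{eq:higher} and induction on $l$,
\[
 N_l(x)\ll N(2x)^{1-2^{-l}}\qquad(0\leqslant l\leqslant c).
\]
Thus $N(x)\leqslant C N(2x)^\kappa$ for all $x\geqslant1$, where $\kappa=1-2^{-c}$ and $C\geqslant1$ is a constant. Iterating $s$ times, we get
\[
 N(x)\leqslant C^{1/(1-\kappa)}N(2^sx)^{\kappa^s}.
\]
By \eqref{eq:trivial}, the last factor tends to $1$ as $s\to+\infty$. So $N_1(x)\ll1$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:sparse}
For $x\geqslant1$, one has
\[
 \sum_{x<n\leqslant2x}\lambda(n)^2\ll1.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:products},
\[
 U(z):=\frac{\vartheta F}{F}(z)=\sum_{n=1}^\infty u(n)z^n,\qquad u(n)=\sum_{l\mid n}l\lambda(l).
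\]
Set $u(n)=0$ for $n\leqslant0$. We apply Lemma \ref{lem:reflection} with
\[
 f_1(z)=f(z^{k_1}),\qquad f_2(z)=f(z^{k_2})\cdots f(z^{k_d}).
\]
In the notation of its proof, $R=P/(1-z)$ and
\begin{align*}
 D_1&=(1-z)(f_2\vartheta f_1-f_1\vartheta f_2)=2P\frac{\vartheta f_1}{f_1}-(1-z)\vartheta R\\
 &=2k_1P(z)U(z^{k_1})+2k_1P(z)\frac{\vartheta G}{G}(z^{k_1})-(1-z)\vartheta R.
\end{align*}
In the last line, the second term is a polynomial by Lemma \ref{lem:zeros}, and the third term has bounded coefficients. The coefficient of $z^{k_1n}$ in $P(z)U(z^{k_1})$ has the form
\begin{equation}\label{eq:w}
 w(n)=u(n)+\sum_{j=1}^h\pi_ju(n-j)
\end{equation}
with fixed integers $h,\pi_1,\dots,\pi_h$. So Lemma \ref{lem:reflection} yields
\begin{equation}\label{eq:w-square}
 \sum_{n\leqslant x}w(n)^2\ll x^2,
\end{equation}
and in particular $|w(n)|\leqslant C_1n$ for some constant $C_1$.

Let $n^*$ be the largest divisor of $n$ in $\mathcal S$. By \eqref{eq:smooth}, $u(n)=u(n^*)$. We claim that
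\begin{equation}\label{eq:neighbours}
 (n-j)^*=o(n)\qquad(1\leqslant j\leqslant h,\ n\in\mathcal S,\ n\to+\infty).
\end{equation}
Indeed, fix any $Q\geqslant\max_ip_i$, and apply Lemma \ref{lem:polya} to the primes not exceeding $Q$. For large $n\in\mathcal S$, the number $n-j$ has a prime factor greater than $Q$, and therefore $(n-j)^*<n/Q$.

By \eqref{eq:neighbours}, we have $\sum_j|\pi_j|(n-j)^*\leqslant n/2$ for all large $n\in\mathcal S$. Induction on $n$ in \eqref{eq:w} now gives $|u(n)|\leqslant C_2n$ for all $n\in\mathcal S$, provided that $C_2\geqslant2C_1$ is large enough to cover the initial values. Using \eqref{eq:neighbours} again, we find that $u(n)=w(n)+o(n)$ for $n\in\mathcal S$. By M\"obius inversion,
\[
 \lambda(n)=\frac1n\sum_{l\mid\gcd(n,\,p_1\cdots p_m)}\mu(l)w(n/l)+o(1)\qquad(n\in\mathcal S).
\]
Since $\lambda(n)$ is an integer, for all large $n$ we have
\[
 |\lambda(n)|\leqslant\frac2n\sum_{l\mid\gcd(n,\,p_1\cdots p_m)}|w(n/l)|.
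\]
The sum has at most $2^m$ terms, so the lemma follows from \eqref{eq:w-square}.
\end{proof}

\section{A decomposition}

For $\ba\in\Z^m$, write $\bp^\ba=p_1^{a_1}\cdots p_m^{a_m}$ and $\by^\ba=y_1^{a_1}\cdots y_m^{a_m}$. Inequalities between vectors are meant coordinatewise. Define $\bk_i\in\N^m$ by $k_i=\bp^{\bk_i}$, and put
\[
 \Lambda=\sum_{\ba\in\N^m}\lambda(\bp^\ba)\by^\ba,\qquad
 B=\sum_{\ba\in\N^m}\beta(\bp^\ba)\by^\ba,\qquad
 K=\sum_{i=1}^d\by^{\bk_i}.
\]
Then $B$ and $K$ are polynomials, and by \eqref{eq:beta} and \eqref{eq:recurrence},
\begin{equation}\label{eq:KB}
 K\Lambda=B,\qquad B(1,\dots,1)=1,\qquad K(1,\dots,1)=d.
\end{equation}

We work in the integral domain $\Z[[y_1,\dots,y_m]][(y_1\cdots y_m)^{-1}]$. It contains the unique factorization domain $\mathcal L=\Z[y_1^{\pm1},\dots,y_m^{\pm1}]$. The \emph{support} of a series is the set of exponents which have a nonzero coefficient. We call a series \emph{thin} if its coefficients are bounded and its support has $O(X)$ points of norm at most $X$, for $X\geqslant1$. Sums of thin series are thin, and so are their multiples by elements of $\mathcal L$. By Lemma \ref{lem:sparse}, $\Lambda$ is thin.

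A vector $\bv\in\Z^m$ is \emph{primitive} if its entries have greatest common divisor $1$. In that case an invertible monomial substitution turns $\by^\bv$ into one of the variables. Hence the irreducible factors of $1-\by^{l\bv}$, as a Laurent polynomial over $\CC$, are $1-\omega\by^\bv$ with $\omega^l=1$.

The next proof uses the dilation argument from the theory of tilings (see Tijdeman \cite{Tijdeman1995}), in the algebraic form due to Kari and Szabados \cite{KariSzabados2020}.

\begin{lemma}\label{lem:dilation}
There is a finite product $\Pi$ of factors $1-\by^\bw$, with $\bw\in\N^m\setminus\{\mathbf0\}$, such that $\Pi\Lambda$ is a polynomial.
\end{lemma}

\begin{proof}
Let $M=d\max_n|\lambda(n)|$ and $K_l=\sum_i\by^{l\bk_i}$. Suppose that $K_l\Lambda$ is a polynomial, and let $q>M$ be prime. Then
\[
 K_{lq}\Lambda\equiv K_l^{q-1}\cdot K_l\Lambda\pmod q.
\]
The coefficients on the left are at most $M$ in absolute value, so $K_{lq}\Lambda$ is also a polynomial. Starting from \eqref{eq:KB}, we conclude that $K_l\Lambda$ is a polynomial for all $l=1+sM!$ with $s\in\N$.

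Write $\Lambda=V/W$ with coprime $V,W\in\CC[y_1,\dots,y_m]$. Then $W$ divides $K_l$ for all these $l$. At any zero $\by\in(\CC^\times)^m$ of $W$, we therefore have
\[
 \sum_{i=1}^d\by^{\bk_i}\big(\by^{M!\bk_i}\big)^s=0\qquad(s\in\N).
\]
By the Vandermonde determinant, $\by^{M!(\bk_i-\bk_j)}=1$ for some $\bk_i\neq\bk_j$. The Nullstellensatz now shows that, up to a constant and a monomial, $W$ is a product of factors $1-\omega\by^\bv$ with $\bv$ primitive and $\omega$ a root of unity.

Suppose that one such $\bv$ has entries of both signs. Then $\bv$ is orthogonal to a positive vector, so the irreducible hypersurface $\omega\by^\bv=1$ in $(\CC^\times)^m$ meets the open unit polydisc. There $\Lambda$ converges and $V=W\Lambda$. Thus $V$ vanishes on a nonempty open part of the hypersurface, and hence on all of it. This contradicts the coprimality of $V$ and $W$. Replacing $(\omega,\bv)$ by $(\omega^{-1},-\bv)$ where necessary, we may therefore take every $\bv$ in $\N^m$. The lemma follows.
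\end{proof}

By a \emph{ray series} we mean a series
\[
 \frac{Q}{1-\by^\bw}=Q\sum_{j=0}^\infty\by^{j\bw}\qquad(Q\in\mathcal L,\ \bw\in\N^m\setminus\{\mathbf0\}).
\]
Its \emph{direction} is the primitive vector of which $\bw$ is a positive multiple. An element of $\mathcal L$ is a ray series of every direction, and the ray series of a given direction form an additive group. A ray series is thin, and its support lies within a bounded distance of the line $\mathbb R\bw$.

\begin{lemma}\label{lem:rays}
The series $\Lambda$ is a finite sum of ray series.
\end{lemma}

\begin{proof}
We remove the factors of $\Pi$ in Lemma \ref{lem:dilation} one at a time. Thus it is enough to prove the following: if $\Gamma$ is thin, $\bw\in\N^m\setminus\{\mathbf0\}$, and $(1-\by^\bw)\Gamma$ is a finite sum of ray series, then so is $\Gamma$. Write
\begin{equation}\label{eq:step}
 (1-\by^\bw)\Gamma=H+\sum_t\frac{Q_t}{1-\by^{\bw_t}},
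\end{equation}
where $H$ is a ray series whose direction is parallel to $\bw$, and no two of the vectors $\bw,\bw_1,\bw_2,\dots$ are parallel.

Fix $t$ and $\ba\in\Z^m$. Let $\sigma$ be the sum of the coefficients of $Q_t$ on the coset $\ba+\Z\bw+\Z\bw_t$. We claim that $\sigma=0$. For large $j$, consider the points
\[
 \ba_{i,j}=\ba+i\bw+j\bw_t\qquad(i\in\Z).
\]
There is a constant $h$ such that the coefficient of $Q_t/(1-\by^{\bw_t})$ at $\ba_{i,j}$ vanishes for $|i|>h$, and these coefficients sum to $\sigma$ over $|i|\leqslant h$. The other terms on the right of \eqref{eq:step} have other directions. So there is $\eta>0$ such that, for all large $j$, their supports contain no $\ba_{i,j}$ with $|i|\leqslant\eta j$.

It follows from \eqref{eq:step} that the coefficient of $\Gamma$ at $\ba_{i,j}$ is constant for $h\leqslant i\leqslant\eta j$, that it is constant for $-\eta j\leqslant i<-h$, and that the two constants differ by $\sigma$. If $\sigma\neq0$, then for every large $j$ the support of $\Gamma$ contains $\gg j$ points $\ba_{i,j}$ with $|i|\leqslant\eta j$. Summing over $j\leqslant X$ gives $\gg X^2$ distinct points of norm $O(X)$. This is impossible because $\Gamma$ is thin, and the claim follows.

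Thus $Q_t$ maps to $0$ in the integral group ring of $\Z^m/(\Z\bw+\Z\bw_t)$. In other words,
\[
 Q_t=(1-\by^\bw)Q_t'+(1-\by^{\bw_t})Q_t''\qquad(Q_t',Q_t''\in\mathcal L).
\]
Put $\Gamma'=\Gamma-\sum_tQ_t'/(1-\by^{\bw_t})$. Then $\Gamma'$ has bounded coefficients, and $(1-\by^\bw)\Gamma'=H+\sum_tQ_t''$. Hence, for a suitable positive multiple $\bw'$ of $\bw$ and some $Q\in\mathcal L$,
\[
 (1-\by^{\bw'})\Gamma'=\frac{Q}{1-\by^{\bw'}}.
\]
Along each coset of $\Z\bw'$, the successive differences of the coefficients of $\Gamma'$ are eventually equal to the sum of the coefficients of $Q$ on that coset. By boundedness, this sum is $0$. So $1-\by^{\bw'}$ divides $Q$ in $\mathcal L$, and $\Gamma'$ is a ray series.
\end{proof}

By Lemma \ref{lem:rays}, there are distinct primitive vectors $\bv_1,\dots,\bv_s\in\N^m$ and an integer $L\geqslant1$ such that
\begin{equation}\label{eq:decomposition}
 \Lambda=\Lambda_1+\cdots+\Lambda_s,\qquad (1-\by^{L\bv_t})\Lambda_t\in\mathcal L.
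\end{equation}
The supports of two different $\Lambda_t$ have finite intersection, and the terms with exponents outside $\N^m$ cancel in the sum. So there are only finitely many such terms. We delete them, and from now on each $\Lambda_t$ is a power series.

After cancelling common factors in $\mathcal L$, we may write
\[
 \Lambda_t=\frac{V_t}{\phi_t(\by^{\bv_t})},
\]
where $\phi_t\in\Z[z]$ divides $1-z^L$, and $V_t\in\mathcal L$ is coprime to the denominator.

\begin{lemma}\label{lem:cosets}
For each $t$ and each coset of $\Z\bv_t$ in $\Z^m$, the number of indices $i$ with $\bk_i$ in that coset is a multiple of $\phi_t(1)$. In particular, $\phi_t(1)\neq0$.
\end{lemma}

\begin{proof}
The denominators $\phi_t(\by^{\bv_t})$ are pairwise coprime, since the $\bv_t$ are pairwise nonparallel. As $K\Lambda\in\mathcal L$, each of them divides $K$ in $\mathcal L$. In the identity $K=\phi_t(\by^{\bv_t})K'$, keep only the terms with exponents in the given coset, and then set $\by=(1,\dots,1)$.
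\end{proof}

We may therefore evaluate the rational function $\Lambda_t$ at $(1,\dots,1)$. Call the value $\theta_t$. By \eqref{eq:KB},
\begin{equation}\label{eq:theta}
 \phi_t(1)\theta_t\in\Z,\qquad \theta_1+\cdots+\theta_s=\frac1d.
\end{equation}

Only finitely many cosets of $\Z\bv_t$ meet the support of $\Lambda_t$. Each of them intersects $\N^m$ in a set $\bb+\N\bv_t$, which we call a \emph{ray} of $\Lambda_t$. Let $\xi_j$ be the coefficient of $\Lambda_t$ at $\bb+j\bv_t$. By \eqref{eq:decomposition}, the sequence $(\xi_j)$ is eventually periodic with period $L$. Since $\phi_t(1)\neq0$, the polynomial $(1-\by^{L\bv_t})\Lambda_t$ is divisible by $1-\by^{\bv_t}$, and so the sum of $\xi_j$ over a period is eventually $0$. Hence the limit
\[
 T(j)=\lim_{z\to1^-}\sum_{i=j}^\infty\xi_iz^i
\]
exists for all $j\geqslant0$. It satisfies $T(j)-T(j+1)=\xi_j$, and for large $j$ it equals $-L^{-1}\sum_{i=0}^{L-1}i\xi_{j+i}$. We record three consequences.
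\begin{itemize}
\item[(a)] $T(j)\equiv T(0)\pmod1$ for all $j$.
\item[(b)] $T(j)$ is eventually periodic with period $L$ and mean value $0$.
\item[(c)] The sum of $T(0)$ over the rays of $\Lambda_t$ is $\theta_t$.
\end{itemize}

For $\ba\in\N^m$, let $\rho_t(\ba)$ be the sum of $T(j_0)$ over the rays of $\Lambda_t$, where $j_0\geqslant0$ is the least index with $\bb+j_0\bv_t\geqslant\ba$. A ray with no such index is omitted. Put
\[
 \rho(\ba)=\rho_1(\ba)+\cdots+\rho_s(\ba).
\]
By (c) and \eqref{eq:theta}, $\rho(\mathbf0)=1/d$. The next proof shows that $\rho(\ba)$ is the mean order of growth of $f$ at the primitive roots of unity of order $\bp^\ba$. The behaviour of $f$ at roots of unity is also the main tool in \cite{CillerueloRue2009,RueSpiegel2020}.

\begin{lemma}\label{lem:order}
For all $\ba\in\N^m$, one has $\rho(\ba)\leqslant1/d$.
\end{lemma}

\begin{proof}
Let $q=\bp^\ba$, and let $\omega$ run through the primitive $q$-th roots of unity. In this proof, implied constants may also depend on $q$. Since $G(\omega)\neq0$, it follows from \eqref{eq:growth} that $F(\omega e^{-\tau})\ll\tau^{-1/d}$ as $\tau\to0^+$. So it suffices to show that
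\begin{equation}\label{eq:mean-order}
 \frac1{\varphi(q)}\sum_\omega\log|F(\omega e^{-\tau})|=\rho(\ba)\log\frac1\tau+O(1).
\end{equation}

Let $\Phi_l$ be the $l$-th cyclotomic polynomial, and put
\[
 \psi_l(y)=-\frac{\log|\Phi_l(e^{-y})|}{\varphi(l)},\qquad q_n=\frac q{\gcd(q,n)}.
\]
As $\lambda$ is bounded, the product for $F$ in \eqref{eq:products} converges in the unit disc. The numbers $\omega^n$ run evenly through the primitive $q_n$-th roots of unity. Therefore the left side of \eqref{eq:mean-order} equals
\[
 \sum_{n=1}^\infty\lambda(n)\psi_{q_n}(n\tau).
\]
The functions $\psi_l(y)$ for $l\geqslant2$, and the function $\psi_1(y)-\max(\log(1/y),0)$, have bounded variation on $(0,+\infty)$ and tend to $0$ at $+\infty$.

We split the sum according to the rays of $\Lambda_1,\dots,\Lambda_s$. On a ray we have $n=bv^j$, where $b=\bp^\bb$ and $v=\bp^{\bv_t}\geqslant2$. The number $q_n$ is eventually independent of $j$, and the partial sums of $(\xi_j)$ are bounded. If no $n$ on the ray is divisible by $q$, then by partial summation the ray contributes $O(1)$. Otherwise $q\mid n$ exactly when $j\geqslant j_0$. Define $X$ by $bv^X\tau=1$. By partial summation, the ray contributes, up to $O(1)$,
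\begin{align*}
 (\log v)\sum_{j_0\leqslant j\leqslant X}\xi_j(X-j)
 &=(\log v)\int_{j_0}^X\big(T(j_0)-T(\lfloor y\rfloor+1)\big)\,dy\\
 &=T(j_0)\log\frac1\tau+O(1),
\end{align*}
where we used (b). Adding these contributions gives \eqref{eq:mean-order}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:one}}

\noindent{\it Proof of Theorem \ref{thm:main}.}
We begin with the sufficiency. Suppose that \eqref{eq:powers} holds, and that the translates $i+J$ $(i\in I)$ partition $\Z$. Put $I_0=I\cap\N$. The translates with $i\in I_0$ partition $\N\setminus H$ for some finite set $H\subseteq\N$. Since $0\in J$, the sets $I_0$ and $H$ are disjoint. Let $A$ consist of the nonnegative integers whose digits in base $k$ vanish outside the positions in $I_0\cup H$. Write
\[
 E_i(z)=1+z^{k^i}+z^{2k^i}+\cdots+z^{(k-1)k^i}.
\]
The generating function of $A$ is $\prod_{i\in I_0\cup H}E_i(z)$. Since $\prod_{i\geqslant0}E_i(z)=1/(1-z)$, we get
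\begin{equation}\label{eq:construction}
 \sum_{n=0}^\infty r(n)z^n=\prod_{j\in J}\prod_{i\in I_0\cup H}E_{i+j}(z)
 =\frac1{1-z}\prod_{j\in J\setminus\{0\}}\prod_{i\in H}E_{i+j}(z).
\end{equation}
The last double product is a polynomial. Hence $r(n)=k^{(d-1)|H|}$ for all large $n$.

We turn to the necessity, and use the notation of Sections 2 and 4. The first task is to show that the $k_i$ are powers of one integer. For this we choose roots of unity which isolate one of the directions $\bv_t$.

By \eqref{eq:theta}, the set $\mathcal U=\{t:\theta_t\notin\Z\}$ is not empty. Write $\bv_t=(v_{t,1},\dots,v_{t,m})$. After renumbering the primes, we may assume that $v_{t,1}>0$ for some $t\in\mathcal U$. Among these $t$, choose $t_0$ such that $\bv_{t_0}/v_{t_0,1}$ is maximal in the coordinatewise partial order. Let $\Omega=\{\nu:v_{t_0,\nu}>0\}$. Put $\alpha_1=1$, and for $\nu\in\Omega\setminus\{1\}$ choose
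\[
 0<\alpha_\nu<v_{t_0,\nu}/v_{t_0,1}
\]
so that no ratio $v_{t,\nu}/v_{t,1}$ with $v_{t,1}>0$ lies in $[\alpha_\nu,v_{t_0,\nu}/v_{t_0,1})$. We can also arrange that the numbers $\alpha_\nu$ $(\nu\in\Omega)$ are linearly independent over $\Q$.

Let $L'$ be a common multiple of all the nonzero numbers $Lv_{t,\nu}$. For a sufficiently large $X$, consider the box of all $\ba\in\N^m$ with
\[
 \alpha_\nu X\leqslant a_\nu<\alpha_\nu X+L'\quad(\nu\in\Omega),\qquad a_\nu=0\quad(\nu\notin\Omega).
\]
If $v_{t,\nu}=0$ for some $\nu\in\Omega$, then $\rho_t$ vanishes on this box. For any other $t$, there is a unique index $\nu=\nu(t)\in\Omega$ which maximizes $\alpha_\nu/v_{t,\nu}$. On each ray $\bb+\N\bv_t$ of $\Lambda_t$, the index in the definition of $\rho_t(\ba)$ is then
\[
 j_0=\Big\lceil\frac{a_{\nu(t)}-b_{\nu(t)}}{v_{t,\nu(t)}}\Big\rceil.
\]
It is large, and it takes each residue modulo $L$ equally often as $a_{\nu(t)}$ varies. By (a), (b) and (c), the restriction of $\rho_t$ to the box depends only on $a_{\nu(t)}$, has mean value $0$, and is congruent to $\theta_t$ modulo $1$.

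We average the inequality of Lemma \ref{lem:order} over all coordinates of the box except the first. This gives
\begin{equation}\label{eq:isolated}
 \Psi(a_1):=\sum_{t:\ \nu(t)=1}\rho_t(\ba)\leqslant\frac1d.
\end{equation}
By construction, $\nu(t_0)=1$. If $\nu(t)=1$, then $v_{t,\nu}/v_{t,1}>\alpha_\nu$ for all $\nu\in\Omega\setminus\{1\}$, and so $\bv_t/v_{t,1}\geqslant\bv_{t_0}/v_{t_0,1}$. By maximality, $t_0$ is the only element of $\mathcal U$ which occurs in \eqref{eq:isolated}. Hence
\[
 \Psi(a_1)\equiv\theta_{t_0}\not\equiv0\pmod1.
\]
Since $\Psi$ has mean value $0$ and never vanishes, it takes a positive value. By \eqref{eq:theta}, this value is at least $1/|\phi_{t_0}(1)|$. Comparing with \eqref{eq:isolated}, we obtain
\[
 |\phi_{t_0}(1)|\geqslant d.
\]
By Lemma \ref{lem:cosets}, all of $\bk_1,\dots,\bk_d$ lie in one coset of $\Z\bv_{t_0}$. Put $k=\bp^{\bv_{t_0}}\geqslant2$. Then $k_i=k_1k^{j_i}$ with integers $0=j_1\leqslant\cdots\leqslant j_d$. As $\gcd(k_1,\dots,k_d)=1$, we have $k_1=1$, and \eqref{eq:powers} holds.

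It remains to show that the $j_i$ are distinct and tile $\Z$. Now $K$ is a polynomial in $\by^{\bv_{t_0}}$. For $t\neq t_0$, its divisor $\phi_t(\by^{\bv_t})$ must therefore be a unit, so $\Lambda_t$ is a polynomial. Let $p=p_1$ and $g=v_{t_0,1}\geqslant1$, so that $p^g$ exactly divides $k$. For $h\geqslant1$, only finitely many terms of $\Lambda_1,\dots,\Lambda_s$ have first exponent less than $h$. Thus
\[
 \varepsilon(h):=\sum_{p^h\nmid n}\lambda(n)=\rho(\mathbf0)-\rho(h,0,\dots,0)
\]
is a finite sum of integers. It is nonnegative by Lemma \ref{lem:order}, since $\rho(\mathbf0)=1/d$. Set $\varepsilon(h)=0$ for $h\leqslant0$. Summing \eqref{eq:recurrence} over all $n$ not divisible by $p^h$, and using \eqref{eq:beta}, we get
\[
 \sum_{i=1}^d\varepsilon(h-gj_i)=1+m_h\qquad(h\geqslant1),
\]
where $m_h$ is the multiplicity of $\Phi_{p^h}$ as a factor of $P$.

Define $\gamma(n)=\varepsilon(gn+1)$ for $n\in\Z$. Then $\gamma$ takes values in $\N$, vanishes for $n<0$, and satisfies
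\begin{equation}\label{eq:tiling}
 \sum_{i=1}^d\gamma(n-j_i)=1+m_{gn+1}\qquad(n\geqslant0).
\end{equation}
The right side is $1$ for all large $n$. Hence $\gamma(n)\in\{0,1\}$ for large $n$, the value $1$ occurs infinitely often, and the $j_i$ are distinct. Along a suitable sequence $N\to+\infty$, the functions $n\mapsto\gamma(n+N)$ converge pointwise to the indicator function of a set $I\subseteq\Z$. By \eqref{eq:tiling}, the translates $i+J$ $(i\in I)$ partition $\Z$. This proves Theorem \ref{thm:main}.\qed

\medskip
\noindent{\it Proof of Theorem \ref{thm:one}.}
Suppose that \eqref{eq:powers} holds and that the translates $i+J$ $(i\in I_0)$ partition $\N$. Then $I_0\subseteq\N$, and \eqref{eq:construction} with $H=\varnothing$ gives $r(n)=1$ for all $n\geqslant0$.

Conversely, suppose that $c=1$. The preceding proof gives \eqref{eq:powers} and \eqref{eq:tiling}. Since $P(1)=1$ and $\Phi_{p^h}(1)=p$, we have $m_h=0$ for all $h\geqslant1$. So the right side of \eqref{eq:tiling} is $1$ for every $n\geqslant0$. Thus $\gamma$ is the indicator function of a set $I\subseteq\N$ for which the translates $i+J$ $(i\in I)$ partition $\N$.\qed

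\begin{thebibliography}{99}

\bibitem{deBruijn1956}
N.~G.~de Bruijn,
\emph{On number systems},
Nieuw Arch. Wisk. (3) \textbf{4} (1956), 15--17.

\bibitem{CillerueloRue2009}
J.~Cilleruelo and J.~Ru\'e,
\emph{On a question of S\'ark\"ozy and S\'os for bilinear forms},
Bull. Lond. Math. Soc. \textbf{41} (2009), 274--280.

\bibitem{Dirac1951}
G.~A.~Dirac,
\emph{Note on a problem in additive number theory},
J. London Math. Soc. \textbf{26} (1951), 312--313.

\bibitem{DoornLiuTang2026}
W.~van Doorn, B.~Liu and Q.~Tang,
\emph{On almost perfect additive complements},
arXiv:2610.35027 (2026).

\bibitem{KariSzabados2020}
J.~Kari and M.~Szabados,
\emph{An algebraic geometric approach to Nivat's conjecture},
Inform. and Comput. \textbf{271} (2020), 104481.

\bibitem{KuangWang2026}
P.~Kuang and Y.~Wang,
\emph{Solutions to two problems of S\'ark\"ozy and S\'os on additive representation functions},
arXiv:2607.16613 (2026).

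\bibitem{Moser1962}
L.~Moser,
\emph{An application of generating series},
Math. Mag. \textbf{35} (1962), 37--38.

\bibitem{Newman1977}
D.~J.~Newman,
\emph{Tesselation of integers},
J. Number Theory \textbf{9} (1977), 107--111.

\bibitem{Polya1918}
G.~P\'olya,
\emph{Zur arithmetischen Untersuchung der Polynome},
Math. Z. \textbf{1} (1918), 143--148.

\bibitem{Rue2013}
J.~Ru\'e,
\emph{On polynomial representation functions for multivariate linear forms},
European J. Combin. \textbf{34} (2013), 1429--1435.

\bibitem{RueSpiegel2020}
J.~Ru\'e and C.~Spiegel,
\emph{On a problem of S\'ark\"ozy and S\'os for multivariate linear forms},
Rev. Mat. Iberoam. \textbf{36} (2020), 2107--2119.

\bibitem{SarkozySos1997}
A.~S\'ark\"ozy and V.~T.~S\'os,
\emph{On additive representation functions},
in: The Mathematics of Paul Erd\H{o}s I, Algorithms Combin. \textbf{13}, Springer, Berlin, 1997, 129--150.

\bibitem{Tijdeman1995}
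R.~Tijdeman,
\emph{Decomposition of the integers as a direct sum of two subsets},
in: Number Theory (Paris, 1992--1993), London Math. Soc. Lecture Note Ser. \textbf{215}, Cambridge Univ. Press, 1995, 261--276.

\bibitem{YangZhao2026}
Q.-H.~Yang and L.~Zhao,
\emph{On additive complements in natural numbers},
arXiv:2609.13900 (2026).

\end{thebibliography}
\end{document}
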